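\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Class}{\boldsymbol{A}}
\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\BG}{\mathfrak{B}}
\newcommand{\BM}{\mathcal{B}}
\newcommand{\Saff}{S^{\mathrm{aff}}}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On Bellman functions on domains with several holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

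\begin{abstract}
We consider functions of $n$ variables whose averages over convex sets avoid $k$ convex holes in $\R^d$, at most $m$ of which overlap at a point. Under two non-degeneracy conditions, the Bellman function equals the minimal locally concave function for all such domains if and only if $n\ge\min(d,k,m+1)$. The case $n=k=1$ contains a theorem of Stolyarov and Zatitskiy.
\end{abstract}

\section{Introduction}
This paper extends the main theorem of Stolyarov and Zatitskiy \cite[Theorem 4.4]{SZ22} to domains with many holes. That theorem, like its planar predecessor in \cite{SZ16}, concerns functions on an interval whose averages over subintervals stay outside one convex subset of $\R^d$, the hole. It identifies the Bellman function of an integral functional on this class with a minimal locally concave function. An example in \cite[Section 9]{SZ22} shows that the identity fails for two holes. Certain non-convex forbidden sets were later treated in \cite{DSZ}, still for functions of one variable; the estimate there is expressed through the convex hull of the forbidden set. The geometry of minimal locally concave functions on general domains is studied in \cite{Dob}.

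We show that the failure comes from a shortage of variables, and we find how many variables are needed. For functions on a convex body in $\R^n$, tested on all its convex subsets, the identity holds for $n$ convex holes. It also holds for any number of holes if $d\le n$ or if no $n$ of them have a common point. In particular, \emph{two variables suffice for any number of separated holes in any dimension}. In all remaining cases there is a counterexample. The arguments need neither smoothness nor strict convexity, and the boundary data are merely Borel.

The general scheme (splitting, extension, gluing) is that of \cite{SZ16,SZ22}. Splitting lemmas originate in \cite{Vas}, and our gluing is a variant of the homogenization from \cite{SZ21}. Cutting a body into thin convex pieces by topological means is the localization method of \cite{LS,Gro}, and convex partitions parametrized by configuration spaces appear in \cite{KHA}. The main new steps are Lemma~\ref{Partition}, a localization lemma for functions with few directions of convexity, and Lemma~\ref{Thin}, which gives Jensen's inequality on thin pieces whatever the holes are.

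The main results are Theorems~\ref{Main} and~\ref{Sharp}. Definitions and statements are collected in Sections~\ref{S2} and~\ref{S3}. The positive results are proved in Sections~\ref{S4}--\ref{S7}, and the counterexample is given in Section~\ref{S8}.

\section{Domains and classes of functions}\label{S2}
Let $d\ge2$ and $n\ge1$. A convex body is a compact convex set with non-empty interior; partitions are understood up to null sets. Fix a convex body $Q\subset\R^n$. For a summable $\varphi\colon Q\to\R^d$ put
\[
\av{\varphi}{K}=\frac1{|K|}\int_K\varphi,\qquad S(\varphi)=\{\av{\varphi}{K}\mid K\subset Q\text{ is a convex body}\}.
\]
Let $\Om_0\subset\R^d$ be a non-empty open convex set that contains no line. The \emph{holes} are open convex sets $\Om_1,\dots,\Om_k$, possibly empty, with $\cl\Om_j\subset\Om_0$. We write
\[
\Om=\cl\Om_0\setminus\bigcup_{j=1}^k\Om_j,\qquad \Om^*=\cl\Om_0\setminus\bigcup_{j=1}^k\cl\Om_j,
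\]
and say that $\Om$ has \emph{type} $(d,k,m)$ if no point lies in more than $m$ holes. Our class of functions is
\[
\Class=\{\varphi\colon Q\to\partial\Om_0\mid \varphi\text{ is summable and }S(\varphi)\subset\Om\}.
\]
We impose two conditions.
\begin{align}
&\text{\textbf{Overlap:} holes whose closures have a common point have one themselves.}\label{Overlap}\\
&\text{\textbf{Non-emptiness:} each $x\in\Om^*$ equals $\av{\varphi}{Q}$ for some $\varphi\in\Class$.}\label{NonEmpty}
\end{align}
The first excludes holes that merely touch. The second says that the extremal problem below makes sense at every point of $\Om^*$.

\paragraph{Lenses.} In \cite{SZ22} there is one hole, and both sets are strictly convex and satisfy a cone condition. Then \eqref{Overlap} is trivial. By \cite[Lemma 2.4]{SZ22}, each point of $\Om$ lies on a segment in $\Om$ with endpoints on $\partial\Om_0$. Functions with two values now give \eqref{NonEmpty}.

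\paragraph{Cheese domains.} We call $\Om$ a cheese domain if $\Om_0$ is bounded and the closures of the holes are pairwise disjoint (in \cite{SZ16,SZ22} strict convexity is also required). Here $m=1$, and \eqref{Overlap} is again trivial. We will see that \eqref{NonEmpty} holds as well.

\paragraph{Several $\mathrm{BMO}$ conditions.} Let $\|\psi\|^2=\sup_K(\av{\psi^2}{K}-\av{\psi}{K}^2)$, where $K\subset Q$ runs through convex bodies. The conditions $\|\psi_j\|<\eps_j$, $1\le j\le k$, keep the averages of $\varphi=(\psi_1,\psi_1^2,\dots,\psi_k,\psi_k^2)$ in a product of parabolic strips. This domain has $k$ convex holes, but they reach the outer boundary.

\medskip
To cover the last example, we also use the following \emph{general setting}. Let $C\subset\R^d$ be convex, let $O\subset\R^d$ be closed, put $\omega=C\setminus O$, and let $\Gamma\subset\omega$ be a Borel set. Define
\[
\Class^\circ=\{\varphi\colon Q\to\Gamma\mid\varphi\text{ is summable and }\cl S(\varphi)\cap O=\varnothing\}.
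\]
\begin{Def}\label{Adm}
A closed set $O\subset\R^d$ is $n$-admissible in each of the following cases:
\begin{enumerate}[(a)]
\item $O$ is a union of at most $n$ closed convex sets;
\item $d\le n$;
\item $O$ is a locally finite union of closed convex sets, no $n$ of which have a common point.
\end{enumerate}
\end{Def}
Intersection with a closed ball preserves admissibility. Sufficiently small closed neighborhoods of a compact admissible set are admissible.

Finally, an \emph{affine weight} on $Q$ is a non-zero function $w$ that is affine and non-negative on a convex body $K\subset Q$ and vanishes outside $K$. We put $\av{\varphi}{w}=\int w\varphi/\int w$ and denote the set of all such averages by $\Saff(\varphi)$. It contains $S(\varphi)$.

\section{Locally concave functions and Bellman functions}\label{S3}
A function $G\colon\omega\to\R\cup\{+\infty\}$ on a set $\omega\subset\R^d$ is \emph{locally concave} if it is concave on each segment contained in $\omega$. For a function $f$ on a subset of $\omega$, let $\BG_{\omega,f}$ be the pointwise infimum of all locally concave functions on $\omega$ that are bounded from below and majorize $f$. The Bellman functions are
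\[
\Bell_{\Om,f}(x)=\sup\{\av{f(\varphi)}{Q}\mid\varphi\in\Class,\ \av{\varphi}{Q}=x\}
\]
and $\Bell^\circ_{\omega,f}$, which is defined in the same way with $\Class^\circ$.

\begin{Th}\label{Main}
Let $\Om$ have type $(d,k,m)$ and satisfy \eqref{Overlap} and \eqref{NonEmpty}. Assume that
\begin{equation}\label{Range}
n\ge\min(d,k,m+1).
\end{equation}
Then, for every Borel function $f\colon\partial\Om_0\to\R$ bounded from below,
\[
\Bell_{\Om,f}(x)=\BG_{\Om,f}(x),\qquad x\in\Om^*.
\]
\end{Th}

\begin{Th}\label{Sharp}
Let $n<\min(d,k,m+1)$ and let $Q$ be the unit ball of $\R^n$. There exist a bounded domain $\Om$ of type $(d,k,m)$ satisfying \eqref{Overlap} and \eqref{NonEmpty}, a Lipschitz function $f$, and a point $x\in\Om^*$ such that $\Bell_{\Om,f}(x)>\BG_{\Om,f}(x)$.
\end{Th}

\begin{Cor}\label{Cheese}
If $n\ge2$, then $\Bell_{\Om,f}=\BG_{\Om,f}$ on $\Om^*$ for every cheese domain and every Borel $f$ bounded from below.
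\end{Cor}

\begin{Rem}
The definition of $\BG$ in \cite{SZ22} does not require the majorants to be bounded from below. For lenses and cheese domains this is automatic. Indeed, a locally concave function is bounded from below on compact subsets of the interior of $\Om$, and each point of $\Om$ lies on a segment in $\Om$ whose endpoints belong to $\partial\Om_0$ or to one fixed compact set of this kind. Thus Theorem~\ref{Main} with $n=k=1$ contains \cite[Theorem 4.4]{SZ22}.
\end{Rem}

By a \emph{martingale in $\omega$} we mean a martingale $\{M_j\}_{j\ge0}$ of the following kind. The initial algebra is trivial, each atom of the $j$-th algebra splits into two atoms of the next one, and the segment joining the two corresponding values of $M_{j+1}$ lies in $\omega$. This segment may be a point. The martingale is \emph{simple} if $M_j=M_\infty$ for all $j$ beyond some non-random index.

\begin{Th}\label{Open}
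In the general setting, let $O$ be $n$-admissible. Assume that each point of $\omega$ is the starting point of a simple martingale in $\omega$ with $M_\infty\in\Gamma$. Then $\Bell^\circ_{\omega,f}=\BG_{\omega,f}$ on $\omega$ for every Borel $f\colon\Gamma\to\R$ bounded from below.
\end{Th}
This applies to $k\le n$ simultaneous $\mathrm{BMO}$ conditions, since one may split a point in each strip in turn. A slightly larger supply of averages removes all numerical restrictions, even on an interval.

\begin{Th}\label{Affine}
Replace $S(\varphi)$ by $\Saff(\varphi)$ in the definitions of $\Class$ and $\Class^\circ$. Then, for every $n\ge1$, Theorem~\ref{Main} holds without \eqref{Range}, and Theorem~\ref{Open} holds for an arbitrary closed set $O$.
\end{Th}

\section{Proofs of Theorems~\ref{Main}, \ref{Open}, and~\ref{Affine}}\label{S4}
We derive the theorems from three statements, which are proved in the next three sections. Call a function \emph{tempered} if it is bounded from below by $-c(1+|z|)$ for some $c>0$.

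\begin{St}[Jensen's inequality]\label{Jensen}
In the general setting, let $G$ be a tempered locally concave function on $\omega$, let $f\le G$ be a tempered Borel function on $\Gamma$, and let $\varphi\colon Q\to\Gamma$ be summable. Assume either that $O$ is $n$-admissible and misses $\cl S(\varphi)$, or that $O$ misses $\cl\Saff(\varphi)$. Then $\av{f(\varphi)}{Q}\le G(\av{\varphi}{Q})$.
\end{St}

\begin{Le}[Extension lemma]\label{Ext}
Let the holes be bounded and satisfy \eqref{Overlap}. Let $G\colon\Om^*\to\R$ be locally concave and bounded on bounded sets. For small $\tau>0$ there exist compact convex sets $O_j\subset\Om_j$ (depending on $\tau$), positive numbers $\eps_\tau\to0$, and functions $\tilde G_\tau$ on $\cl\Om_0\setminus\bigcup O_j$ such that
\begin{enumerate}[1)]
\item $G_\tau(z)=\tilde G_\tau(z)-\eps_\tau\sqrt{1+|z|^2}$ is locally concave;
\item $\tilde G_\tau(z)$ is an average of values of $G$ at points within distance $\eps_\tau$ of $z$;
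\item $\tilde G_\tau=G$ outside a compact subset of $\Om_0$.
\end{enumerate}
In particular, $G_\tau\to G$ pointwise on $\Om^*$ as $\tau\to0$.
\end{Le}

For a martingale $M$ in $\omega$, let $\Pi_j\subset\omega$ be the union of $\{M_0\}$ and the segments used in the first $j$ steps. It is a compact set.

\begin{Le}[Gluing lemma]\label{Glue}
Let $M$ be a martingale in $\omega$ and let $\eps_0,\eps_1,\ldots$ be positive. There exist functions $\varphi_0,\varphi_1,\ldots$ on $Q$ with the same joint distribution as $M_0,M_1,\ldots$ and with the following property. For each affine weight $w$ on $Q$ there is $j$ such that
\[
\av{\varphi_j}{w}\in\Pi_j\qquad\text{and}\qquad|\av{\varphi_{i+1}-\varphi_i}{w}|\le\eps_i\quad\text{for all }i\ge j.
\]
\end{Le}

We need two simple constructions. First, for a function $F$ on $\omega$ put, as in \cite{SZ16},
\[
\BM[F](x)=\sup\{\E F(M_\infty)\mid M\text{ is a simple martingale in }\omega,\ M_0=x\}.
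\]
Then $\BM[F]\ge F$. If $\BM[F]>-\infty$, it is locally concave, because martingales that start at the endpoints of a segment in $\omega$ can be joined by one preliminary step.

The second construction is \emph{truncation}. Let $G\ge-c(1+|z|)$ be locally concave on $C\setminus O$ and let $N>0$. Put
\begin{equation}\label{Trunc}
\Theta(z)=N-2c|z|,\qquad G^N=\min(G,\Theta),\qquad f^N=\min(f,\Theta).
\end{equation}
Then $\Theta-N-c\le G^N\le\Theta$, and $G^N=\Theta$ for $|z|\ge1+N/c$. If $B$ is an open ball about the origin of larger radius, $G^N$ extends by $\Theta$ to a locally concave function on $C\setminus(O\cap\cl B)$. Moreover, $\av{f^N(\varphi)}{Q}\to\av{f(\varphi)}{Q}$ as $N\to\infty$ by monotone convergence.

\begin{proof}[Proof of Theorem~\ref{Main}]
\emph{The upper bound.} Let $G$ be tempered and locally concave on $\Om^*$, with $G\ge f$ on $\partial\Om_0$. We claim that
\begin{equation}\label{Upper}
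\av{f(\varphi)}{Q}\le G(x)\qquad\text{if }\varphi\in\Class\text{ and }x=\av{\varphi}{Q}\in\Om^*.
\end{equation}
Truncation replaces the holes by $\Om_j\cap B$. These satisfy \eqref{Overlap} if $B$ is so large that it meets each non-empty intersection of holes. Apply Lemma~\ref{Ext} to $G^N$. The set $O=\bigcup O_j$ is $n$-admissible by \eqref{Range}, and it misses the closed set $\Om\supset S(\varphi)$. Proposition~\ref{Jensen} gives
\[
\big\langle f^N(\varphi)-\eps_\tau\sqrt{1+|\varphi|^2}\big\rangle_Q\le(G^N)_\tau(x).
\]
Letting $\tau\to0$ and then $N\to\infty$, we get \eqref{Upper}. Hence $\Bell_{\Om,f}\le\BG_{\Om^*,f}$.

If $G$ is bounded from below, the function $\liminf_N\liminf_\tau(G^N)_\tau$ is defined on $\Om$, has the same lower bound, is locally concave, and equals $G$ on $\Om^*$. Conversely, a majorant on $\Om$ can be restricted to $\Om^*$. So, without any use of \eqref{Range},
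\begin{equation}\label{Coincide}
\BG_{\Om,f}=\BG_{\Om^*,f}\quad\text{on }\Om^*.
\end{equation}

\emph{The lower bound.} We use martingales in $\Om^*$. Since $\Om_0$ contains no line, there is an affine function $\ell$ with $\ell(z)\ge1+|z|$ on $\cl\Om_0$. The function $P=\BM[-\ell\chi_{\Om_0}]$ is tempered, locally concave, non-positive, and zero on $\partial\Om_0$. By \eqref{NonEmpty} and \eqref{Upper},
\begin{equation}\label{Pzero}
P=0\quad\text{on }\Om^*.
\end{equation}
We may assume that $f\ge0$. Extend $f$ by zero to a function $F$ on $\Om^*$; then $\BM[F]\ge\BG_{\Om^*,f}$. It suffices to find, for each simple martingale $M$, a function $\varphi\in\Class$ with $\av{\varphi}{Q}=M_0$ and $\av{f(\varphi)}{Q}\ge\E F(M_\infty)$.

Let $M$ stop at time $N_0$. We prolong it in stages. After time $N_i$, keep it constant on the atoms where $M_{N_i}\in\partial\Om_0$. On the other atoms use \eqref{Pzero} to continue it up to a time $N_{i+1}>N_i$ so that
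\[
\E(\ell\chi_{\Om_0})(M_{N_{i+1}})\le2^{-i-1}.
\]
Since $\ell$ is affine, for $i\ge1$ and $j\ge N_i$ we have
\[
\E|M_j-M_{N_i}|\le\E\big[(\ell(M_j)+\ell(M_{N_i}))\chi_{\Om_0}(M_{N_i})\big]\le2^{1-i}.
\]
Thus the prolonged martingale converges in $L_1$. Its limit lies in $\partial\Om_0$ almost surely and equals $M_{N_0}$ where $M_{N_0}\in\partial\Om_0$.

Let $\delta_j>0$ be the smaller of $1$ and the distance from $\Pi_j$ to the holes; this sequence does not increase. Apply Lemma~\ref{Glue} with $\eps_j=2^{-j-2}\delta_j$, and let $\varphi$ be the $L_1$-limit of $\varphi_j$. Each point of $\Saff(\varphi)$ lies within $\delta_j/2$ of $\Pi_j$ for some $j$, and so it lies outside the holes. Therefore, $\varphi$ is the required function.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cheese}]
Only \eqref{NonEmpty} needs checking. The last construction derives it from \eqref{Pzero}, so we prove \eqref{Pzero} directly. The function $P$ is bounded. Assume that $0\in\Om_0$. Concavity on radial segments gives $-A(1-s)\le P(sb)\le0$ for $b\in\partial\Om_0$ and $s$ close to $1$, with a constant $A$. Hence $P$ is continuous on $\Om^*$.

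The function $P_\tau-\tau|z|^2$, with $P_\tau$ from Lemma~\ref{Ext}, is then continuous on the compact set $\Om$ and strictly concave on segments. Each point of $\Om\cap\Om_0$ is the midpoint of a segment in $\Om$: on the boundary of a hole, take a short piece of a supporting line. So the minimum over $\Om$ is attained on $\partial\Om_0$. Letting $\tau\to0$ gives $P\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Open}]
Proposition~\ref{Jensen} gives $\Bell^\circ_{\omega,f}\le\BG_{\omega,f}$. Extend $f$ by $-\infty$ to a function $F$ on $\omega$. By assumption $\BM[F]\ge\inf f$, so $\BM[F]\ge\BG_{\omega,f}$. The segments of a simple martingale are separated from $O$. Hence, if $M_\infty\in\Gamma$, Lemma~\ref{Glue} with small $\sum\eps_j$ yields $\varphi\in\Class^\circ$ distributed as $M_\infty$. Thus $\Bell^\circ_{\omega,f}\ge\BM[F]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Affine}]
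Admissibility was used only in Proposition~\ref{Jensen}, where we now take the second alternative. The functions constructed for the lower bounds already satisfy the restrictions on $\Saff(\varphi)$.
\end{proof}

\section{Proof of Proposition~\ref{Jensen}}\label{S5}
Until the last step of this section we work in the following \emph{smooth case}. The set $O$ is compact. The function $G\in C^\infty(\R^d)$ is Lipschitz, bounded from above, and satisfies $D^2G\le0$ outside $O$. The function $\varphi\colon Q\to\R^d$ is summable, and $\cl S(\varphi)\cap O=\varnothing$.

For a function $H$ on $\R^d$ with $|H(z)|\le c(1+|z|)$ we put $\hat H(s,y)=sH(y/s)$ for $s>0$, and $\hat H(0,0)=0$.

\subsection{Splitting into bodies of small volume}
\begin{Le}[Splitting lemma]\label{Split}
Let $O$ be $n$-admissible and let $\eps>0$. Each convex body $K\subset Q$ has a finite partition into convex bodies $K_i$ of volume less than $\eps$ such that
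\[
\sum_i|K_i|\,G(\av{\varphi}{K_i})\le|K|\big(G(\av{\varphi}{K})+\eps\big).
\]
\end{Le}

\begin{proof}[Proof in cases (a) and (b) of Definition~\ref{Adm}]
By absolute continuity of the integral, there is $\sigma\in(0,\eps/2)$ such that removing a set of measure at most $\sigma$ from a body of volume at least $\eps$ changes the average of $\varphi$ by less than $\dist(S(\varphi),O)$. We claim that a body $K$ with $|K|\ge\eps$ can be cut by a hyperplane into two parts of volume at least $\sigma$ so that the segment joining their averages misses $O$. Since $G$ is concave on this segment, finitely many such cuts prove the lemma.

Suppose the claim is false. For $a=(a_0,a')\in S^n$ let $K_a=\{t\in K\mid a_0+a'\cdot t\ge0\}$. Write $x=\av{\varphi}{K}$ and $x_a=\av{\varphi}{K_a}$; then $x\in[x_a,x_{-a}]$ whenever both averages are defined. For closed $E\subset O$ consider the closed sets
\[
P=\{a\mid |K_a|\le\sigma\},\qquad F(E)=\{a\mid |K_a|\ge\sigma,\ [x,x_a]\cap E\ne\varnothing\}.
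\]
By the choice of $\sigma$, the set $-P$ misses both $P$ and $F(O)$. By our supposition, the sets $\pm P$ and $\pm F(O)$ cover $S^n$. If $A\subset S^n$ is closed, non-empty, and disjoint from $-A$, the odd function $g_A(a)=\dist(a,-A)-\dist(a,A)$ does not vanish on $A\cup-A$.

In case (a), let $O=\bigcup O_j$. The set $F(O_j)$ contains no antipodal pair, since $O_j$ is convex and $x\notin O_j$. So the functions $g_{P\cup F(O_j)}$, at most $n$ in number, have no common zero. This contradicts the Borsuk--Ulam theorem.

In case (b), consider the odd continuous map $T(a)=\int_{K_a}(\varphi-x)$. Put $Z=\{T_1=\dots=T_{d-1}=0\}$ and $F=F(O)\cap Z$. For $a\in Z$, the points $x_a$ lie on one line $\Lambda$ through $x$, and they lie outside $O$. For such $a$ with $|K_a|\ge\sigma$, the inclusion $a\in F$ means that $x_a$ and $x$ belong to different components of $\Lambda\setminus O$. This property is locally constant. The set $F'=F\cap-F$ misses $\pm P$, so it is open and closed in $Z$. Also, $T_d\ne0$ on $F'$. Therefore, the set
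\[
A=\big((P\cap Z)\cup F\big)\setminus\{a\in F'\mid T_d(a)<0\}
\]
is closed, $A\cap-A=\varnothing$, and $A\cup-A=Z$. The odd map $(T_1,\dots,T_{d-1},g_A)\colon S^n\to\R^d$ has no zeros, which is impossible for $d\le n$.
\end{proof}

In case (c) we split $K$ into many parts at once. Let $X_p$ be the space of ordered $p$-tuples of distinct points of $\R^{n+1}$, on which $\Z_p$ acts by cyclic shifts. We need the following known result.

\begin{Th}[\cite{Cohen}; see \cite{BLZ} for this formulation]\label{Index}
Let $p$ be an odd prime. The natural map $H^j(B\Z_p;\mathbb F_p)\to H^j(X_p/\Z_p;\mathbb F_p)$ is injective for $j\le n(p-1)$. Consequently, there is no equivariant map from $X_p$ to a free $\Z_p$-CW complex of dimension less than $n(p-1)$.
\end{Th}

\begin{Le}\label{Partition}
Let $H\in C^\infty(\R^d)$ satisfy $|H(z)|\le c(1+|z|)$, and let $D^2H$ have at most $n-1$ positive eigenvalues at every point. Let $\varphi$ be summable on a convex body $K\subset\R^n$ and let $\eta>0$. Then $K$ has a finite partition into convex bodies $K_i$ with $|K_i|\le\frac23|K|$ and
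\[
\sum_i|K_i|\,H(\av{\varphi}{K_i})\le|K|\big(H(\av{\varphi}{K})+\eta\big).
\]
\end{Le}

\begin{proof}
Normalize $|K|=1$, put $x=\av{\varphi}{K}$, and fix a prime $p>n+1$. Regard $a\in X_p$ as a tuple of distinct affine functions $a_1,\dots,a_p$ on $\R^n$. It defines a partition into convex cells $K_i(a)=\{t\in K\mid a_i(t)=\max_ja_j(t)\}$; cells of volume zero are ignored. The vectors
\[
u_i(a)=\int_{K_i(a)}(1,\varphi)\in\R^{1+d}
\]
depend on $a$ continuously and equivariantly. Let $X'$ be the set of those $a$ for which all cells have volume at most $2/3$. Suppose the lemma is false. Then $\sum_i\hat H(u_i(a))>H(x)+\eta$ on $X'$.

Consider the relatively open convex set
\[
\mathcal D=\Big\{(u_1,\dots,u_p)\ \Big|\ u_i=(s_i,y_i)\in\R^{1+d},\ s_i>0,\ \sum_iu_i=(1,x)\Big\}.
\]
The group $\Z_p$ acts on it freely, except at the point $u^*$ whose entries all equal $(1,x)/p$. For $\beta\in(0,1)$ and $\gamma>0$ put
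\[
\tilde u(a)=(1-\beta)u(a)+\beta u^*\in\mathcal D,\qquad
\Psi(u)=\sum_i\big(\hat H(u_i)-\gamma|u_i|^2+\gamma\log s_i\big).
\]
The set $\{\int_Kw\,(1,\varphi)\mid0\le w\le1\}$ is compact and convex, and it meets $\{s=0\}$ only at the origin. So $\hat H$ is uniformly continuous on it. Choosing first $\beta$ and then $\gamma$ small, we get $\Psi(\tilde u(a))>H(x)+\eta/2$ on $X'$. On the other hand, $\Psi(u^*)\le H(x)$.

The superlevel sets of $\Psi$ in $\mathcal D$ are compact. Take a regular value $b\in(H(x),H(x)+\eta/2)$. Then $W=\{\Psi\ge b\}$ is a compact manifold with boundary, $\Z_p$ acts on it freely, and $\tilde u(X')\subset W$.

The second derivative of $\hat H$ at $(s,sz)$ in a direction $(\dot s,\dot y)$ equals $s^{-1}D^2H(z)[\dot y-\dot sz]$. It is therefore non-positive on a subspace of codimension at most $n-1$. Hence, at each point of $\mathcal D$, the form $D^2\Psi$ is negative definite on a subspace of codimension at most $p(n-1)$. On $W$ this property survives $C^2$-small perturbations.

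Approximate $-\Psi$ on $W/\Z_p$ by a Morse function, without changing it near the boundary. All critical points have index at most $p(n-1)$. By Morse theory \cite[\S\S3, 6]{Mil}, $W/\Z_p$ is homotopy equivalent to a CW complex of dimension at most $p(n-1)$. Passing to the coverings, we obtain an equivariant map $g\colon W\to Y$ to a free $\Z_p$-complex with the same bound on the dimension.

It remains to treat $X_p\setminus X'$. If a cell has volume greater than $1/2$, let $i(a)\in\Z_p$ be its number. Let $\theta(a)\in[0,1]$ be a continuous function of $\max_i|K_i(a)|$ that equals $0$ when this maximum is at most $0.55$ and $1$ when it is at least $0.6$. Then
\[
a\mapsto(1-\theta(a))\,g(\tilde u(a))\oplus\theta(a)\,i(a)
\]
is an equivariant map from $X_p$ to the join $Y*\Z_p$. The join is a free complex of dimension at most $p(n-1)+1$, and this number is less than $n(p-1)$ because $p>n+1$. This contradicts Theorem~\ref{Index}.
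\end{proof}

\begin{proof}[Proof of Lemma~\ref{Split} in case (c)]
Now $O$ is a finite union of non-empty compact convex sets $O_j$. Let $\rho_j$ be a smooth convex function that differs from $\dist(\cdot,O_j)-2\beta$ by at most $\beta$. Then $\rho_j<0$ on $O_j$. For small $\beta>0$, the sets $\{\rho_j\le\beta\}$ miss $S(\varphi)$, and no $n$ of them have a common point.

Choose a smooth non-increasing $\kappa\colon(0,\infty)\to[0,\infty)$ with $\kappa(0+)=+\infty$ and $\kappa=0$ on $[\beta,\infty)$. Choose a smooth concave non-decreasing function $\theta$ that is the identity on $(-\infty,\sup G]$ and is constant near $+\infty$. Put
\[
H=\theta\Big(G+\sum_j\kappa(\rho_j)\Big)
\]
where all $\rho_j$ are positive, and $H=\theta(+\infty)$ elsewhere. This function is smooth, and it is constant near $\bigcup\{\rho_j\le0\}$. At any other point, $D^2H\le0$ on the common kernel of those $d\rho_j$ for which $\rho_j\le\beta$, and there are at most $n-1$ of them. Moreover, $G\le H\le\theta(+\infty)$, and $H=G$ on $S(\varphi)$. Choose $N$ with $(2/3)^N|K|<\eps$ and apply Lemma~\ref{Partition} through $N$ generations with $\eta=\eps/N$.
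\end{proof}

\subsection{Thin bodies}
Pieces of small volume may have large diameter. They look like bodies of lower dimension carrying a weight, so we first study weighted averages. Admissibility of $O$ is not used in this subsection.

Let $D\subset\R^l$ be a convex body, $l\ge1$, and let $r\in\mathbb N$. A \emph{weight of order $r$} on $D$ is a non-zero function $v^r\chi_{D'}$, where $D'\subset D$ is a convex body and $v$ is continuous, concave, and non-negative on $D'$. By concavity of the geometric mean, a non-zero product of at most $r$ such functions $v$ on $D'$ is a weight of order $r$. For a summable $\psi\colon D\to\R^d$ put
\[
u(w)=\int w\,(1,\psi),\qquad J(w)=\hat G(u(w))-\int w\,G(\psi).
\]

\begin{Le}\label{Weights}
\begin{enumerate}[1)]
\item If $\av{\psi}{w}\notin O$ for all affine weights $w$, then $J(\chi_{D'})\ge0$ for each convex body $D'\subset D$.
\item If $\av{\psi}{w}\notin O$ for all weights $w$ of order $r$, then $J(w)\ge0$ for each of them.
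\end{enumerate}
\end{Le}

\begin{proof}
Suppose all convex combinations of two weights $w,w'$ are covered by the hypothesis. Then the segment $[\av{\psi}{w},\av{\psi}{w'}]$ misses $O$, and so
\begin{equation}\label{Super}
\hat G(u(w)+\eps u(w'))\ge\hat G(u(w))+\eps\hat G(u(w')),\qquad\eps>0.
\end{equation}
In particular, $\nabla\hat G(u(w))\cdot u(w')\ge\hat G(u(w'))$.

Let $v$ and $D'$ be as above and let $q\le r$ be a positive integer; for assertion 1), take $v$ affine and $q=1$. For $0\le s<b=\max v$ put
\[
w_s=(v-s)^q\chi_{D'\cap\{v\ge s\}},\qquad w_s'=q(v-s)^{q-1}\chi_{D'\cap\{v\ge s\}}.
\]
The convex combinations of $w_s$ and $w_s'$ are covered by the hypothesis, and $w_s=\int_s^bw'_\sigma\,d\sigma$. Hence $-\frac{d}{ds}\hat G(u(w_s))\ge\hat G(u(w_s'))$ for almost all $s$. Since $\hat G(u(w_s))\to0$ as $s\to b$, integration gives
\begin{equation}\label{Layer}
J(v^q\chi_{D'})\ge\int_0^bJ(w_s')\,ds.
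\end{equation}
Thus 2) follows from 1) by induction on $q$.

Let us prove 1). Denote by $\size D'$ the sum of the lengths of the projections of $D'$ onto the coordinate axes. Take the coordinate with the longest projection, and let $v$ be an affine function of it with $v(D')=[0,1]$. Put $D_s^+=D'\cap\{v\ge s\}$ and $D_s^-=D'\cap\{v\le s\}$. By \eqref{Super} and \eqref{Layer},
\begin{equation}\label{Cut}
J(\chi_{D'})\ge J(v\chi_{D'})+J((1-v)\chi_{D'})\ge\int_0^1\big(J(\chi_{D_s^+})+J(\chi_{D_s^-})\big)\,ds.
\end{equation}
Consider a point where $v=y$. On average over $s$, the range of $v$ on the part that contains this point has length $\int_0^y(1-s)\,ds+\int_y^1s\,ds\le3/4$. Therefore,
\begin{equation}\label{Size}
\int_0^1\sum_\pm|D_s^\pm|\size D_s^\pm\,ds\le\Big(1-\frac1{4l}\Big)|D'|\size D'.
\end{equation}
Let $L$ be the Lipschitz constant of $G$ and let $g\colon D\to\R^d$ be Lipschitz. Since $J(\chi_{D'})\ge-L\int_{D'}|\psi-\av{\psi}{D'}|$, there is $A\ge0$ such that
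\[
J(\chi_{D'})\ge-2L\int_{D'}|\psi-g|-A|D'|\size D'\qquad\text{for all }D'.
\]
By \eqref{Cut} and \eqref{Size}, the same estimate holds with $(1-\frac1{4l})A$ in place of $A$. Iterating, we get it with $A=0$. It remains to let $g\to\psi$ in $L_1$.
\end{proof}

\begin{Le}\label{Thin}
Let $K_1\supset K_2\supset\cdots$ be convex bodies in $Q$ with $|K_j|\to0$. Assume that for each $i$ there is a continuous function $g_i$ on $Q$ with $\sup_j\av{|\varphi-g_i|}{K_j}\le2^{-i}$. Then
\[
\limsup_{j\to\infty}\big(G(\av{\varphi}{K_j})-\av{G(\varphi)}{K_j}\big)\ge0.
\]
\end{Le}

\begin{proof}
Let $D=\bigcap K_j$ and $l=\dim D<n$. If $l=0$, the mean oscillation of $\varphi$ on $K_j$ tends to zero, and we are done. Let $l\ge1$ and $r=n-l$. Choose coordinates $(y,z)\in\R^l\times\R^r$ so that $D\subset\R^l$ and the origin is interior to $D$ in $\R^l$.

Let $h_j$ be the density of $y$ under the uniform distribution on $K_j$. By the Brunn--Minkowski inequality, $h_j^{1/r}$ is concave on the projection of $K_j$. These projections decrease to $D$. Concavity gives $h_j\ge2^{-r}\max h_j$ on a half-size copy of the projection, whence $h_j\le2^n/|D|$. Passing to a subsequence, we may assume that $h_j\to h$ pointwise in the interior of $D$ and in $L_1$. Here $h$ is a probability density on $D$, and $h^{1/r}$ is concave and positive in the interior.

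For continuous $g$ we have $\av{g}{K_j}\to\int_Dgh$. So the restrictions of $g_i$ to $D$ form a Cauchy sequence in $L_1(h)$. Let $\psi$ be its limit. Approximation by $g_i$ gives
\begin{equation}\label{Limit}
\av{\varphi}{K_j}\to\int_D\psi h,\qquad\av{G(\varphi)}{K_j}\to\int_DG(\psi)h.
\end{equation}

Fix $\eps\in(0,1)$. The density $h$ is separated from zero on $D_\eps=(1-\eps)D$, so $g_i\to\psi$ in $L_1(D_\eps)$. Let $w=v^r\chi_{D'}$ be a weight of order $r$ on $D_\eps$, normalized so that $v\le1$. We show that $\av{\psi}{w}\in\cl S(\varphi)$.

The fiber $F_j=\{z\mid(0,z)\in K_j\}$ contains the origin, and $D_\eps\times\eps F_j\subset K_j$ by convexity. Hence
\[
K_j'=\{(y,z)\mid y\in D',\ z\in\eps v(y)F_j\}
\]
is a convex subset of $K_j$. Its $y$-marginal is proportional to $w$, and
\[
\frac{|K_j'|}{|K_j|}=\eps^rh_j(0)\int w\ \longrightarrow\ \eps^rh(0)\int w>0.
\]
Thus $\av{|\varphi-g_i|}{K_j'}\le A2^{-i}$ for large $j$, with $A$ independent of $i$ and $j$. Since $\av{g_i}{K_j'}\to\av{g_i}{w}$, we get $\av{\varphi}{K_j'}\to\av{\psi}{w}$, as required.

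Lemma~\ref{Weights} on $D_\eps$ now gives $J(h\chi_{D_\eps})\ge0$. Let $\eps\to0$ and use \eqref{Limit}.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Proposition~\ref{Jensen}]
Put $x=\av{\varphi}{Q}$. We first show that, in the smooth case, either alternative implies
\begin{equation}\label{Smooth}
\av{G(\varphi)}{Q}\le G(x).
\end{equation}
Under the second alternative this is the first assertion of Lemma~\ref{Weights}. Under the first, fix $\eps>0$ and apply Lemma~\ref{Split} repeatedly, with parameters $2^{-j}\eps$. We obtain refining convex partitions whose volumes tend to zero. Let $\E_j$ be the corresponding conditional expectations and let $\E_\infty$ be their limit. Then $\av{G(\E_j\varphi)}{Q}\le G(x)+\eps$.

For continuous $g$, Doob's inequality bounds the measure of the set $\{\sup_j\E_j|\varphi-g|>2^{-i}\}$ by $2^i\|\varphi-g\|_{L_1}$, which can be made arbitrarily small. So, for almost every point, the pieces containing it satisfy the assumptions of Lemma~\ref{Thin}. By martingale convergence, $G(\E_\infty\varphi)\ge\E_\infty G(\varphi)$ almost everywhere. Since $G(\E_j\varphi)\to G(\E_\infty\varphi)$ in $L_1$, we get $\av{G(\varphi)}{Q}\le G(x)+\eps$. This proves \eqref{Smooth}.

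We turn to the general case. Intersect $C$ with the smallest affine subspace that contains almost all values of $\varphi$. Then $x$ lies in the relative interior of $C$, since otherwise a separating hyperplane of this subspace would contain almost all the values. By the truncation \eqref{Trunc}, we may assume that $O$ is compact and $\Theta-A\le G\le\Theta$ with a constant $A>0$. Put $G=\Theta$ on $C\cap O$. For $\lambda\ge4c$ define on $\R^d$
\[
G_\lambda(z)=\sup_{y\in C}\big(G(y)-\lambda|z-y|\big),\qquad\rho(z)=\dist(z,C),\qquad H_\lambda=\min(G_\lambda,\Theta-3\lambda\rho).
\]
The expression under the supremum lies between $\Theta(z)-A-2\lambda|z-y|$ and $\Theta(z)-\frac\lambda2|z-y|$. So $H_\lambda$ is Lipschitz and bounded from above, and $H_\lambda=G_\lambda\ge G$ on $C$.

Where $\rho>A/\lambda$, the function $H_\lambda$ equals the concave function $\Theta-3\lambda\rho$. Where $\rho(z)<2A/\lambda$, only points with $|z-y|\le10A/\lambda$ matter in the supremum. If also $\dist(z,O)>11A/\lambda$, then near $z$ the supremum may be taken over one fixed convex subset of $\omega$, and so $G_\lambda$ is concave near $z$. Thus $H_\lambda$ is locally concave outside the closed $11A/\lambda$-neighborhood of $O$.

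For large $\lambda$, inequality \eqref{Smooth} applies to fine mollifications of $H_\lambda$, with $O$ replaced by its closed $12A/\lambda$-neighborhood. Hence
\[
\av{f(\varphi)}{Q}\le\av{H_\lambda(\varphi)}{Q}\le G_\lambda(x).
\]
Finally, $G_\lambda(x)\to G(x)$ as $\lambda\to\infty$, because $G$ is continuous at the relatively interior point $x\notin O$.
\end{proof}

\section{Proof of Lemma~\ref{Ext}}\label{S6}
We shift the argument of $G$ away from the holes and average over the size of the shift. Let $\Sigma=\Om\setminus\Om^*$ be the free boundary, a compact subset of $\Om_0$, and let $U=\Om^*\cap\Om_0$. The letter $A$ denotes constants independent of $\tau$ and $z$.

For $a\in\Sigma$, condition \eqref{Overlap} provides a point common to all holes whose closures contain $a$. Some neighborhood of $a$ misses the closures of the other holes. A partition of unity therefore gives a smooth map $\zeta$ near $\Sigma$ such that $\zeta(a)\in\Om_j$ whenever $a\in\Sigma\cap\cl\Om_j$. Choose a smooth vector field $v$, compactly supported in $\Om_0$, with $v(z)=z-\zeta(z)$ near $\Sigma$. There is $\rho>0$ such that
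\begin{equation}\label{Cone}
y+te\in U\quad\text{if}\quad y\in\Om,\ \ \dist(y,\Sigma)\le2\rho,\ \ |e-v(y)|\le2\rho,\ \ 0<t\le\rho.
\end{equation}
Otherwise we would find $y_i\in\Om$ with $y_i\to a\in\Sigma$, $e_i\to v(a)$, $t_i\to0+$, and an index $j$ with $y_i+t_ie_i\in\cl\Om_j$. Then $a\in\cl\Om_j$ and $y_i-e_i\to\zeta(a)\in\Om_j$. By convexity $y_i\in\Om_j$ for large $i$, which is false.

Put $T_tz=z+tv(z)$. For small $\tau$ and $0<t\le\tau$ we have $T_t\Om\subset\Om^*$: near $\Sigma$ by \eqref{Cone}, and elsewhere by compactness of the support of $v$. Hence there is a relatively open neighborhood $V$ of $\Om$ in $\cl\Om_0$ such that $T_tV\subset\Om^*$ for $\tau^2\le t\le\tau$. We may assume that $V\setminus\Om$ lies within distance $\rho$ of $\Sigma$. The set $\cl\Om_0\setminus V$ is a compact subset of the union of the holes, so it is covered by compact convex sets $O_j\subset\Om_j$. Define
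\[
\tilde G_\tau(z)=\frac1{|\log\tau|}\int_{\tau^2}^\tau G(T_tz)\,\frac{dt}t,\qquad z\in V.
\]
This function equals $G$ outside the support of $v$, and it is continuous on $V\cap\Om_0$.

Let $z\in V$ lie in the support of $v$. Let $\xi_t$ be the local supergradient of $G$ at $T_tz\in U$ of least norm. We claim that
\begin{equation}\label{Grad}
\int_{\tau^2}^\tau|\xi_t|\,dt\le A.
\end{equation}
If $\dist(z,\Sigma)>\rho$, the points $T_tz$ lie in a fixed compact subset of $U$, where the supergradients are bounded. Otherwise, for small $\tau$ and $\xi_t\ne0$, property \eqref{Cone} applies to $y=T_tz$ and $e=v(z)-\rho\xi_t/|\xi_t|$. Concavity on $[y,y+\rho e]$ gives $\rho\,\xi_t\cdot e\ge G(y+\rho e)-G(y)\ge-A$. Thus, for almost all $t$,
\[
\rho|\xi_t|\le\xi_t\cdot v(z)+\frac A\rho=\frac d{dt}G(T_tz)+\frac A\rho.
\]
Since $G$ is bounded on bounded sets, integration proves \eqref{Grad}.

For sufficiently small $h$, uniformly in $t\in[\tau^2,\tau]$,
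\[
G(T_t(z+h))+G(T_t(z-h))-2G(T_tz)\le t\,\xi_t\cdot\big(v(z+h)+v(z-h)-2v(z)\big)\le At|\xi_t||h|^2.
\]
By \eqref{Grad}, the second difference of $\tilde G_\tau$ at $z$ is at most $A|h|^2/|\log\tau|$. The function $\sqrt{1+|z|^2}$ is strongly convex on compact sets. Take $\eps_\tau=A'/|\log\tau|$ with a large constant $A'$. Then at each point of $V\cap\Om_0$ the second differences of $G_\tau$ are negative for small $h\ne0$.

A continuous function with this property is concave on segments, since its difference with an affine function has no interior minimum on a segment. Near $\partial\Om_0$ we have $\tilde G_\tau=G$, so $G_\tau$ is locally concave on all of $V$. Properties 2) and 3) are clear from the definition.\qed

\section{Proof of Lemma~\ref{Glue}}\label{S7}
We construct functions $\varphi_j(t)=\psi_j(t_1)$. Let $I$ be the projection of $Q$ onto the first axis, and let $h$ be the density of $t_1$ under the uniform distribution on $Q$. It is continuous and positive inside $I$. Together with $\psi_j$ we construct increasing countable closed sets $Z_j\subset I$. Each component of $I\setminus Z_j$ is labeled by an atom of the $j$-th algebra, and $\psi_j$ equals there the value of $M_j$ on this atom. We start with $Z_0=\partial I$ and $\psi_0=M_0$.

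Let $L=\max|M_{j+1}-M_j|$ and choose $\eta\in(0,1/2)$ with $3(n+1)\eta L\le\eps_j$. Divide each component of $I\setminus Z_j$ into a locally finite family of intervals $\Delta$, called cells, such that
\[
|\Delta|\le\eta\dist(\Delta,Z_j),\qquad\max_\Delta h\le(1+\eta)\min_\Delta h.
\]
The label of the component splits into two atoms. Cut each cell into two intervals whose $h$-measures are proportional to the probabilities of these atoms, and label the intervals accordingly. Adding all new endpoints to $Z_j$, we obtain $Z_{j+1}$ and $\psi_{j+1}$. The joint distribution is the required one.

The function $\delta=\psi_{j+1}-\psi_j$ satisfies $|\delta|\le L$ and $\int_\Delta\delta h=0$. Hence $|\int_\Delta\delta|\le\eta L|\Delta|$. Suppose an interval $I'\subset I$ meets $Z_j$. Each cell that meets $I'$ then has length at most $\eta|I'|$. Counting the whole cells and at most two partial ones, we obtain
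\begin{equation}\label{Primitive}
\Big|\int_{I''}\delta\Big|\le3\eta L|I'|\qquad\text{for each interval }I''\subset I'.
\end{equation}

Let $w$ be an affine weight. Let $q$ be its normalized $t_1$-marginal, and let $I'$ be the support of $q$. Then $q$ is a marginal of a convex body in $\R^{n+1}$, namely, of the region under the graph of $w$. So the superlevel sets of $q$ are intervals. Also $q\le(n+1)/|I'|$, because the body contains the two cones over any section with apexes at extreme values of $t_1$. If $I'$ meets $Z_j$, we integrate \eqref{Primitive} over the levels of $q$ and get
\[
|\av{\varphi_{j+1}-\varphi_j}{w}|=\Big|\int q\,\delta\Big|\le3(n+1)\eta L\le\eps_j.
\]
The lengths of the components tend to zero, so there is a first index $j$ for which $I'$ meets $Z_j$. The last estimate holds for this index and all later ones. If $j>0$, then $I'$ lies in one component of $I\setminus Z_{j-1}$, where the values of $\psi_j$ are the endpoints of one segment of $\Pi_j$. Thus $\av{\varphi_j}{w}\in\Pi_j$. For $j=0$ this is obvious.\qed

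\section{Limitations: proof of Theorem~\ref{Sharp}}\label{S8}
We build a higher-dimensional version of the channel from \cite[Section 9]{SZ22}. Let $Q$ be the unit ball and let $\gamma=\av{|t|^2}{Q}=n/(n+2)$. The next lemma says that the set of averages of $(t,|t|^2)$ has a peak at $(0,\gamma)$. We will surround this peak with a tube made of $n+1$ holes.

\begin{Le}\label{Peak}
There exist $r\in(0,1/4)$ and $c>0$ such that $\av{|t|^2}{K}\le\gamma-c|z|$ for each convex body $K\subset Q$ whose centroid $z$ satisfies $|z|\le r$.
\end{Le}

\begin{proof}
First let $K\supset\frac12Q$, and let $\rho\colon S^{n-1}\to[1/2,1]$ be the radial function of $K$. In polar coordinates,
\[
\gamma-\av{|t|^2}{K}=\gamma\,\frac{\int\rho^n(1-\rho^2)\,d\theta}{\int\rho^n\,d\theta},\qquad
z=\frac n{n+1}\,\frac{\int(\rho^{n+1}-1)\theta\,d\theta}{\int\rho^n\,d\theta}.
\]
Up to constants depending on $n$, the first quantity is at least $\int(1-\rho)\,d\theta$, and $|z|$ is at most this integral. The estimate follows.

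Now let $K\not\supset\frac12Q$ and $|z|<1/2$. There is $b\in\partial K$ with $|b|\le1/2$. Write a uniform random point of $K$ as $t=z+R(Y-z)$, where $Y\in\partial K$ and $R\in[0,1]$. Then $R$ has density $ns^{n-1}$ and is independent of $Y$. So $\E Y=z$, $\E R^2=\gamma$, and
\[
\av{|t|^2}{K}\le|z|^2+\gamma\,\E|Y|^2.
\]
Let $\ell$ be an affine function with $\ell(z)=0$ and $\ell(b)=\max_K\ell=1$. Then $R\ge\ell(t)$. Minkowski's inclusion $z-K\subset n(K-z)$ gives $\ell\ge-n$ on $K$. Put $\lambda=1/(10(n+1))$. With probability $\lambda^n$, the point $t$ lies in $(1-\lambda)b+\lambda K$. In that event $R\ge0.9$ and $|t|\le0.55$, whence
\[
|Y|\le\frac{|t|}R+|z|\Big(\frac1R-1\Big)<0.7.
\]
Therefore, $\av{|t|^2}{K}\le|z|^2+\gamma(1-\lambda^n/2)$, which suffices for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
We have $d\ge n+1$, $k\ge n+1$, and $m\ge n$, so it is enough to find a domain of type $(d,n+1,n)$. Use coordinates $(z,y,s)\in\R^n\times\R\times\R^{d-n-1}$; the variable $s$ is absent if $d=n+1$. Let
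\[
\Om_0=\{|z|^2+|s|^2<y<4-|z|^2-|s|^2\}.
\]
Take an open simplex $\Delta\subset\R^n$ with $0\in\Delta$ and $2\Delta\subset\{|z|<r\}$. Let $W_j$, $1\le j\le n+1$, be the part of $2\Delta$ that lies strictly beyond the hyperplane of the $j$-th facet of $\Delta$. The union of these open convex sets is $2\Delta\setminus\cl\Delta$. Any $n$ of them intersect near a vertex of $\Delta$, whereas the closures of all $n+1$ have no common point. Choose $y_0\in(1/4,\gamma)$ with $y_0\ge\gamma-c\dist(0,\partial\Delta)$, and put
\[
\Om_j=W_j\times E,\qquad E=\{(y,s)\mid y_0<y<2,\ |s|<1/4\}.
\]
The closures of these holes lie in $\Om_0$. The domain has type $(d,n+1,n)$ and satisfies \eqref{Overlap}.

Let $(z,y,s)\in\Om^*$. If $z\notin\bigcup\cl W_j$, the line through this point in the $y$-direction misses the holes. Otherwise $(y,s)\notin\cl E$, and any line in a $z$-direction misses them. Functions with two values therefore give \eqref{NonEmpty}.

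By Lemma~\ref{Peak}, the function $\varphi(t)=(t,|t|^2,0)$ belongs to $\Class$. Its average is $x=(0,\gamma,0)\in\Om^*$. Consider the concave functions
\[
f(z,y,s)=\min(0,1-y)-4|s|,\qquad L(z,y,s)=-\frac{y-y_0}{2-y_0}.
\]
Since $f(\varphi)=0$, we have $\Bell_{\Om,f}(x)\ge0$.

Observe that $f\le L$ whenever $(y,s)\notin E$. Indeed, $f\le0\le L$ if $y\le y_0$; next, $f\le1-y\le L$ if $y\ge2$; finally, $f\le-1\le L$ if $|s|\ge1/4$ and $y\le2$. Define $G$ on $\Om^*$ by $G=\min(f,L)$ for $z\in\Delta$ and $G=f$ otherwise. A point of $\Om^*$ with $z\in\partial\Delta$ has $(y,s)\notin\cl E$, so $G=f$ near it. Hence $G$ is locally concave. Also $G=f$ on $\partial\Om_0$, because $\Delta\times E\subset\Om_0$. By \eqref{Coincide},
\[
\BG_{\Om,f}(x)\le G(x)=-\frac{\gamma-y_0}{2-y_0}<0.\qedhere
\]
\end{proof}

\begin{Rem}
Convex subsets cannot be replaced by axis-parallel cubes or boxes in Corollary~\ref{Cheese}. For $n=1$ the domain above is a cheese domain with two holes, and the function $\varphi(t_1)$ on a cube of any dimension has the same averages over boxes as $\varphi$ has over intervals.
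\end{Rem}

\begin{Rem}
As in \cite{SZ22}, the identity is proved on $\Om^*$. We make no claim about the points of the free boundary.
\end{Rem}

\end{document}
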